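\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HEF}[1]{\textup{HEF-$#1$}}
\newcommand{\uHEF}[1]{\textup{uHEF-$#1$}}
\newcommand{\Existence}{\textup{\textsc{HEF-$k$-Existence}}}
\newcommand{\Gap}[1]{\textup{\textsc{Gap}$(#1)$}}
\newcommand{\kopt}{\kappa^{\mathrm{opt}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Hardness of Fair Division with Hidden Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ agents with additive valuations, the round-robin algorithm finds an allocation that becomes envy-free once $n-1$ goods are hidden. Minimizing the number of hidden goods is known to be NP-hard. We show that it is hard to save even one good over round-robin: instances that admit an envy-free allocation are NP-hard to distinguish from instances in which every allocation must hide at least $n-1$ goods. This holds for identical valuations and every fixed $n\ge2$, and it holds with polynomially bounded values when $n$ is part of the input. For binary valuations the threshold is different, and we determine it. If an envy-free allocation exists, then an allocation hiding $n-\Omega(\log n)$ goods can be found in polynomial time. Achieving $n-n^{\varepsilon}$ is NP-hard, and achieving $n-\omega(\log n)$ in polynomial time would refute the Exponential Time Hypothesis.
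\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy. \citet{HSV+20} proposed measuring the distance from envy-freeness by the amount of information that has to be withheld. An allocation is \emph{envy-free up to $k$ hidden goods} (\HEF{k}) if all envy disappears when some $k$ goods are concealed from everyone except their owners. With $n$ agents, an \HEF{(n-1)} allocation is always easy to compute. The first theorem of that paper says that, for each fixed $k$, deciding whether an \HEF{k} allocation exists is NP-complete even for identical valuations.

This leaves a wide range of possibilities. The reduction behind that theorem uses $k+3$ agents and large numbers, and separates $k$ hidden goods from $k+1$. It does not exclude an efficient algorithm that improves on $n-1$ whenever the optimum is small. Such an algorithm might even be expected, since the experiments of \citet{HSV+20} find that simple algorithms are usually close to optimal.

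To see what a tight lower bound requires, take a \textsc{Partition} instance with total $2T$ and add $n-2$ goods of value $T$. If there is no partition, then all the added goods must be hidden. However, an accidental tie can make this enough. For three agents and goods of values $2,2,2,3$, the allocation $(\{2\},\{2\},\{2,3\})$ hides only the last good. A tight bound must exclude every tie of this kind. With small numbers ties are much harder to avoid, and with binary valuations we will see that the bound $n-1$ can be beaten.

\paragraph{Our Contributions}
We determine how many goods a polynomial-time algorithm has to hide, even when it is promised that an envy-free allocation exists.
\begin{itemize}
\item For \emph{identical} valuations, and hence for additive valuations in general, the answer is exactly $n-1$ unless $\mathrm{P}=\mathrm{NP}$. This is true for every fixed $n\ge2$ (Theorem~\ref{thm:fixed}). When $n$ varies, it is true even for polynomially bounded values (Theorem~\ref{thm:strong}). The existence problem is thereby classified for every pair $(n,k)$, with or without Pareto optimality (Corollary~\ref{cor:all}).
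\item For \emph{binary} valuations, the answer is $n-\Theta(\log n)$ under the Exponential Time Hypothesis. Theorem~\ref{thm:binary} gives the lower bound, together with NP-hardness at $n-n^\varepsilon$. Theorem~\ref{thm:alg} gives the matching algorithm.
\end{itemize}

\section{Related Work}

The closest work is that of \citet{HSV+20}. Besides the theorem above, they prove that for binary valuations it is NP-hard to decide whether an allocation that is both \HEF{k} and Pareto optimal exists, for every fixed $k$. Without Pareto optimality, their hardness result for binary valuations is for $k=0$, which goes back to \citet{AGM+15}; see also \citet{BL08}. They also study the approximability of the smallest hidden set for a \emph{given} allocation, a problem we do not consider.

Later work has mostly changed the model. \citet{PSV23} allow envy only along the edges of a graph, and relate the worst-case number of hidden goods to vertex covers. Their hardness result draws on the structure of the graph, whereas ours concern the original model, in which all agents see each other. \citet{BBS22} study parameterized versions of hiding on social networks. \citet{HKS+22} examine how people perceive \HEF{k} allocations, and \citet{HKW+23} introduce an analogue for chores.

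Envy can also be removed by subsidies \citep{CI20}, by donating goods from a given allocation \citep{BBH+22}, or by leaving goods unallocated. In the last setting, \citet{BKLS25} show that finding any nonempty envy-free partial allocation is strongly NP-hard for identical valuations. This does not give a tight bound for hiding, because hidden goods still benefit their owners. We are not aware of an earlier tight inapproximability result for the minimum number of hidden goods over all allocations. Techniques borrowed from elsewhere are credited where they are used.

\section{Preliminaries}

\paragraph{Problem instance}
An instance $\I$ has agents $[n]$, goods $[m]$, and an additive valuation $v_i$ with non-negative integer values for each agent $i$. The valuations are \emph{identical} if all $v_i$ equal one function $v$. They are \emph{binary} if each good has value $0$ or $1$ for each agent, in which case we say that the agent \emph{dislikes} or \emph{likes} the good, respectively.

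\paragraph{Allocation}
An allocation $A=(A_1,\dots,A_n)$ partitions all the goods into bundles, and a \emph{partial} allocation may leave some goods \emph{free}. The \emph{utility} of agent $i$ is $v_i(A_i)$. An allocation is \emph{Pareto optimal} (PO) if no other allocation raises some utility without lowering another. For binary valuations, a partial allocation is \emph{non-wasteful} if every agent likes all the goods it holds.

\begin{definition}[\textbf{Hidden goods}; \citealp{HSV+20}]
A set $S\subseteq[m]$ is a \emph{hidden set} for $A$ if $v_i(A_i)\ge v_i(A_h\setminus S)$ for all $i,h\in[n]$. We say that agent $h$ \emph{shows} the goods in $A_h\setminus S$. The allocation is \HEF{k} if it has a hidden set of size at most $k$, and \uHEF{k} if it has such a set with at most one good from each bundle. It is \emph{envy-free} if it is \HEF{0}. We write $\kopt(\I)$ for the least $k$ such that $\I$ has an \HEF{k} allocation.
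\end{definition}

\begin{prop}[\citealp{HSV+20}]\label{prop:upper}
A \uHEF{(n-1)} allocation can always be computed in polynomial time. In particular, $\kopt(\I)\le n-1$.
\end{prop}

\begin{remark}\label{rem:basic}
Let $S$ be a hidden set for $A$. Summing the defining inequality over $h$ gives
\begin{equation}\label{eq:prop}
v_i([m]\setminus S)\le n\cdot v_i(A_i)\qquad\text{for every agent } i.
\end{equation}
Also, under identical valuations, an agent who hides nothing has a bundle of minimum value.
\end{remark}

\subsection{Relevant Computational Problems}

\Existence{} asks whether $\kopt(\I)\le k$, and belongs to NP. We study the following promise version.

\begin{definition}[\textbf{\Gap{k}}]
Given an instance $\I$ for which either $\kopt(\I)=0$ or $\kopt(\I)\ge k$, decide which is the case. Here $k$ may depend on $n$.
\end{definition}

An algorithm that hides fewer than $k$ goods whenever an envy-free allocation exists would solve \Gap{k}. By Proposition~\ref{prop:upper}, the widest possible gap is \Gap{n-1}.

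We reduce from two NP-complete problems \citep{GJ79}. In \textsc{Exact Cover by 3-Sets} (X3C), we are given a family $\F$ of three-element subsets of a set $X$, and ask whether some subfamily partitions $X$. In \textsc{3-Coloring}, we ask whether a graph $(V,E)$ has a proper coloring with three colors. The Exponential Time Hypothesis (ETH) implies that, for some $\eta>0$, no algorithm solves \textsc{3-Coloring} in time $O(2^{\eta(|V|+|E|)})$ \citep{IPZ01}.

\section{Theoretical Results}

We start with identical valuations and a fixed number of agents. The following lemma deals with accidental ties. Its proof uses one round of the lifting of \citet{SA90}.

\begin{lemma}\label{lem:equation}
From an X3C instance one can compute, in polynomial time, non-negative integers $a_1,\dots,a_p,b$ with the following properties. If there is an exact cover, then $\sum_t a_tz_t=b$ has a solution in $\{-1,1\}^p$. Otherwise, it has no solution in $\{-1,0,1\}^p$.
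\end{lemma}
\begin{proof}
Take variables $y_F$ and $y_{F',F}$ for $F,F'\in\F$, with the equations
\[
\sum_{F\ni x}y_F=1,\qquad \sum_{F\ni x}y_{F',F}=y_{F'}\qquad(x\in X,\ F'\in\F).
\]
An exact cover gives a $0/1$ solution, with $y_{F',F}=y_{F'}y_F$. Conversely, consider a solution with values in $\{0,\frac12,1\}$. If no $y_F$ equals $\frac12$, then the $y_F$ describe an exact cover. If $y_{F'}=\frac12$, then the non-negative integers $2y_{F',F}$ describe an exact cover.

Substitute $y=(1+z)/2$ for every variable and multiply by $2$, which gives an integer system in $z$. Let $B$ be an integer exceeding, for each equation, the sum of the absolute values of its coefficients and its right-hand side. Multiply the $\ell$th equation by $B^\ell$ and add the results. This single equation has the same solutions in $\{-1,0,1\}^p$ as the system, since the first nonzero error would have to be a multiple of $B$. Finally, negate the equation and individual variables as needed to make all the numbers non-negative.
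\end{proof}

\begin{theorem}[\textbf{Optimal gap for every number of agents}]\label{thm:fixed}
For every fixed $n\ge2$, \Gap{n-1} is NP-hard for $n$ agents with identical valuations.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:equation}, and put $H=1+2\sum_ta_t$ and $T=H+b+\sum_ta_t$. Create $p$ \emph{small} goods of values $2a_1,\dots,2a_p$, two \emph{anchors} of values $H$ and $H+2b$, and $n-2$ \emph{large} goods of value $T$. (Padding with large goods is also used by \citet{HSV+20}.) The total value is $nT$.

($\Rightarrow$) Suppose there is an exact cover, and let $z\in\{-1,1\}^p$ solve the equation. One agent takes the first anchor and the small goods with $z_t=1$. A second agent takes the other anchor and the other small goods. Everyone else takes a large good. All bundles have value $T$, so the allocation is envy-free.

($\Leftarrow$) Suppose an allocation has a hidden set of size at most $n-2$. Let $\tau\le T$ be the minimum value of a bundle, and choose two agents who own no large good. We claim that both have value $\tau$ and that $\tau\ge H$. If $\tau=T$, then all bundles have value $T$ and the claim is clear. If $\tau<T$, then every large good is hidden, so nothing else is. The two agents then have value $\tau$ by Remark~\ref{rem:basic}, and $\tau\ge H$ because the anchors are shown.

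The small goods are together worth less than $H$, so each of the two agents has exactly one anchor. Set $z_t=1$ if small good $t$ lies with the first anchor, $z_t=-1$ if it lies with the second, and $z_t=0$ otherwise. The equality of the two bundle values says that $\sum_ta_tz_t=b$. Hence there is an exact cover.
\end{proof}

\begin{corollary}\label{cor:all}
Fix $n\ge2$ and $k\ge0$. For $n$ agents with identical valuations, \Existence{} is NP-complete if $k\le n-2$, and its answer is always yes if $k\ge n-1$. The same holds if \HEF{k} is replaced by \uHEF{k}, and if PO is also required.
\end{corollary}
\begin{proof}
Envy-freeness implies \uHEF{k}, which implies \HEF{k}. Under identical valuations every allocation is PO. Now use Theorem~\ref{thm:fixed} and Proposition~\ref{prop:upper}.
\end{proof}

Large numbers are unavoidable in Theorem~\ref{thm:fixed}. For fixed $n$, a dynamic program that records the total and shown value of each bundle computes $\kopt$ in pseudopolynomial time. Our next result removes the large numbers when $n$ varies. It builds an instance in which only the intended bundles can be tied. This goes beyond making the individual values distinct, as \citet{HWW08} did for \textsc{3-Partition}.

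\begin{theorem}[\textbf{Optimal gap with small values}]\label{thm:strong}
When $n$ is part of the input, \Gap{n-1} is NP-hard even for identical valuations with $m=30n$ goods whose values are bounded by a polynomial in $n$.
\end{theorem}
\begin{proof}
Let $(X,\F)$ be an X3C instance. For each $F\in\F$, create a $24\times30$ array of goods called \emph{cells}. For each $x\in X$, create a $2\times30$ array of goods called \emph{terminals}, and let $G_x$ be the set of these $60$ goods. There are $n=24|\F|+2|X|$ agents, so $m=30n$.

A \emph{row} of $F$ is a row of its cell array. For $j\in[30]$, the $j$th \emph{column} of $F$ consists of the $24$ cells in column $j$ of that array and the six terminals in column $j$ of the arrays of the elements of $F$. Rows and columns are called \emph{lines}, and each line has $30$ goods. For every $F$, their indicator vectors satisfy
\begin{equation}\label{eq:identity}
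\sum_{\text{columns }L\text{ of }F}\one_L=\sum_{\text{rows }L\text{ of }F}\one_L+\sum_{x\in F}\one_{G_x}.
\end{equation}
Let $U\subseteq\mathbb{R}^m$ be spanned by the indicator vectors of all lines and all sets $G_x$.

\medskip\noindent\emph{Claim.} If $P$ and $P'$ are disjoint sets of $30$ goods and $\one_P-\one_{P'}\in U$, then $P$ and $P'$ are lines.

\smallskip
Write $z=\one_P-\one_{P'}$ as a combination of the spanning vectors. By \eqref{eq:identity}, we may assume that, for each $F$, zero is a most frequent value among the coefficients of its columns. Call a line \emph{active} if its coefficient is nonzero. The entry of $z$ at a cell is the sum of the coefficients of its row and its column, and $z$ has exactly $60$ nonzero entries.

If some $F$ had at most $15$ inactive columns, then no value would occur more than $15$ times among its column coefficients. Each of its $24$ rows would then contain at least $15$ nonzero entries, which is impossible. So each $F$ has at least $16$ inactive columns, and therefore at most three active rows. An active column thus has at least $21$ nonzero cells in inactive rows, so there are at most two active columns in all. In turn, an active row has at least $28$ nonzero cells in inactive columns. These sets of cells are pairwise disjoint, so at most two lines are active in all.

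If some $G_x$ had a nonzero coefficient, then at least $56$ of its terminals would have the same nonzero entry in $z$. This is impossible, so $z$ is a combination of at most two lines. As $z$ is nonzero and its entries sum to zero, $z=c(\one_L-\one_{L'})$ for two lines $L,L'$. Its support has size $60$, so $L$ and $L'$ are disjoint and $\{P,P'\}=\{L,L'\}$. This proves the claim.

\medskip
We next choose an integer weight vector $w\in U^\perp$. The space $U^\perp$ is parametrized by the weights of $59$ terminals in each $G_x$ and of the upper-left $23\times29$ cells of each cell array. Indeed, the equation $w(G_x)=0$ determines the last terminal of $x$. The first $23$ row equations and the $30$ column equations of $F$ determine its other cells, and the last row equation follows from \eqref{eq:identity}. Each weight is an integer linear form in the parameters, with coefficients whose absolute values have a sum bounded by an absolute constant.

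Consider disjoint sets $P,P'$ of $30$ goods that are not both lines. By the claim, $w(P)-w(P')$ is a nonzero linear form in the parameters. There are at most $m^{60}$ such forms. Fix the parameters one at a time in $\{0,\dots,m^{60}\}$, so that no form becomes identically zero. This is possible because each form excludes at most one value at each step. In polynomial time, we obtain weights of absolute value $O(m^{60})$ such that
\begin{equation}\label{eq:ties}
\text{two disjoint sets of $30$ goods have equal weight only if both are lines.}
\end{equation}
Let $M=1+\sum_g|w(g)|$, and give each good $g$ the value $M+w(g)$. A set with more goods always has a larger value, and each line has value $30M$. The rows and the sets $G_x$ partition the goods, so the total value is $30Mn$.

($\Rightarrow$) Given an exact cover, take all columns of the sets in the cover and all rows of the other sets. This partitions the goods into $n$ lines, and gives an envy-free allocation.

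($\Leftarrow$) Suppose an allocation has a hidden set of size at most $n-2$. If some agent had at most $29$ goods, then every agent would show at most $29$ goods, and at least $n$ goods would be hidden. So each bundle has exactly $30$ goods. At least two agents hide nothing. By Remark~\ref{rem:basic}, both their bundles have minimum value, and by \eqref{eq:ties} they are lines. The minimum value therefore equals the average value $30M$. Hence all bundles have equal value, and \eqref{eq:ties} shows that all of them are lines.

Every row of $F$ meets every column of $F$, so the allocation uses either all the columns of $F$ or none. Since each terminal is allocated exactly once, the sets whose columns are used form an exact cover.
\end{proof}

We now turn to binary valuations. The next reduction separates instances whose goods can be partitioned into small covers from instances with no small cover at all. A gap of this kind is familiar from the domatic number problem \citep{FHKS02}.

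\begin{theorem}[\textbf{Hardness for binary valuations}]\label{thm:binary}
For binary valuations, the following hold.
\begin{enumerate}
\item[(a)] For every fixed $\varepsilon\in(0,1)$, \Gap{n-n^\varepsilon} is NP-hard.
\item[(b)] If $f(n)/\log n\to\infty$, then \Gap{n-f(n)} has no polynomial-time algorithm unless ETH fails.
\end{enumerate}
Both statements remain true if the instances with $\kopt=0$ are promised to have an allocation that is both envy-free and PO.
\end{theorem}
\begin{proof}
Let $(V,E)$ be a graph with at least one edge, and put $O=V\cup E$ and $Q=|O|$. A \emph{label} is an element of $O\times\mathbb{Z}_3$. The \emph{tests} are the following $r=|V|+4|E|$ triples of labels:
\[
\{o\}\times\mathbb{Z}_3\quad(o\in O),\qquad\quad \{(u,c),(u',c),(e,c)\}\quad(e=uu'\in E,\ c\in\mathbb{Z}_3).
\]
Suppose a set of at most $Q$ labels meets every test. By the tests of the first kind, it assigns exactly one color to each member of $O$. By those of the second kind, each edge and its two endpoints receive three different colors. So the graph is 3-colorable.

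Choose any $n$ for which $N=n-r$ is a positive multiple of $3$. The goods are $N/3$ copies of each label and $r(Q-1)$ \emph{fillers}, so $m=Qn-r$. There are $N$ \emph{universal} agents, who like all goods. There is also one agent for each test, who dislikes exactly the $N$ copies of the labels in that test.

($\Rightarrow$) Extend a proper 3-coloring $\chi$ to $E$ by giving each edge the color missing from its endpoints. For each $t\in\mathbb{Z}_3$, let $N/3$ universal agents each take one copy of every label $(o,\chi(o)+t)$, $o\in O$. Each such bundle has $Q$ goods and meets each test exactly once. Let every test agent take $Q-1$ fillers. A test agent then values every bundle at $Q-1$, so the allocation is envy-free. It is non-wasteful, and hence PO.

($\Leftarrow$) Suppose the graph is not 3-colorable, and let $S$ be a hidden set for some allocation. We show that $|S|\ge n-r$. If a universal agent has utility at most $Q-1$, then \eqref{eq:prop} gives $|S|\ge m-n(Q-1)=n-r$. If a test agent has utility at most $Q-2$, then \eqref{eq:prop} gives $|S|\ge(m-N)-n(Q-2)=n$. Otherwise, counting the goods shows that each universal agent has exactly $Q$ goods and each test agent has utility exactly $Q-1$. The bundle of a universal agent misses some test, and the agent of that test values it at $Q$. So each universal agent hides a good, and again $|S|\ge n-r$.

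For (a), take the least admissible $n\ge r^{1/\varepsilon}$. For (b), fix $\gamma>0$ and take the least admissible $n\ge2^{\gamma r}$. Then $f(n)\ge r$ for all large $r$. A polynomial-time algorithm for \Gap{n-f(n)} would thus solve \textsc{3-Coloring} in time $2^{O(\gamma r)}$, where the implied constant does not depend on $\gamma$. For small $\gamma$, this contradicts ETH.
\end{proof}

In particular, \Existence{} is NP-complete for binary valuations and every fixed $k$. It is natural to ask whether Theorem~\ref{thm:binary} can be pushed to \Gap{n-1}. Our last result shows that it cannot unless $\mathrm{P}=\mathrm{NP}$, and that part (b) is tight.

\begin{theorem}[\textbf{Matching algorithm}]\label{thm:alg}
There is a polynomial-time algorithm that, given an instance with binary valuations that admits an envy-free allocation, returns an allocation together with a hidden set of size at most $n-\lfloor\frac1{30}\log_2n\rfloor$.
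\end{theorem}

The proof is in the appendix, and its outline is as follows. Put $d=\lfloor\frac1{30}\log_2n\rfloor$. We start from a balanced allocation. Either it can be adjusted to save $d$ goods, or almost all agents have $q$ or $q+1$ goods for a single $q$. If many of these agents dislike many goods, we assemble $d$ bundles of size $q+1$ that nobody envies. Otherwise, only $O(d)$ agents differ much from an agent who likes everything. We then guess by how much their utilities fall short of $q+1$, and use a linear program to imitate the unknown envy-free allocation.

\section{Future Work}

Theorem~\ref{thm:alg} uses the promise that an envy-free allocation exists, and its output need not be PO. We do not know whether, for binary valuations and each constant $c$, one can decide in polynomial time if $\kopt\le n-c$. Nor have we determined which constants can replace $\frac1{30}$. Another question is whether \Gap{n-1} becomes hard as soon as the values may come from $\{0,1,2\}$.

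\section{Appendix: Proof of Theorem~\ref{thm:alg}}

Let $A^*$ be an envy-free allocation, which the algorithm does not know, and put $d=\lfloor\frac1{30}\log_2n\rfloor$. We say that we \emph{succeed} if we find, in polynomial time, an allocation with a hidden set of size at most $n-d$. It suffices to construct a partial allocation and count its free goods as hidden, since these goods can be given to anyone and concealed. Goods that nobody likes affect nothing, so we assume that there are none.

For bounded $n$, an envy-free allocation can be found in polynomial time by trying all ways to distribute the at most $2^n$ types of goods. We therefore assume that $n$, and hence $d$, exceeds a suitable absolute constant. All asymptotic notation refers to $n\to\infty$ and is uniform in the instance.

\subsection{Finding the Main Block}

Given a non-wasteful allocation, draw an arc from $i$ to $j$ if $i$ likes a good held by $j$. To \emph{shift} along a path, each agent on it except the last takes a liked good from the next agent. Starting from any non-wasteful allocation, shift as long as some path ends at an agent with at least two more goods than its first agent. Each shift lowers the sum of the squared bundle sizes, so this stops in polynomial time. Call the result $A$. Such shifts are standard for binary valuations \citep{BKV18}, and the blocks defined next are a form of the canonical partition of \citet{FM22}.

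Let $q_1$ be the smallest bundle size, and let the first \emph{block} consist of all agents reachable from the agents with $q_1$ goods. Remove this block and repeat. We obtain blocks with \emph{levels} $q_1<q_2<\cdots$. An agent in block $b$ likes no good held in a later block. It has either $q_b$ goods, in which case it is \emph{poor}, or $q_b+1$ goods, in which case it is \emph{rich}. Hiding one good of each rich agent therefore removes all envy. We succeed if there are $d$ poor agents, so assume that there are fewer. In particular, there are fewer than $d$ blocks.

Suppose two blocks $b<b'$ each have at least $2d$ agents. Take the hidden goods of $d$ rich agents in block $b'$, and let $d$ distinct agents in block $b$ each receive and show one of them. Agents in blocks before $b'$ dislike these goods. All other agents still have utility at least $q_{b'}\ge q_b+1$. So no envy arises, and we succeed.

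We may thus assume that one \emph{main block} $N^*$ contains all but fewer than $2d^2$ agents. Let $q$ be its level and $M^*$ the set of its goods. Agents in earlier and later blocks are called \emph{early} and \emph{late}, respectively.

We have $q\ge1$. Otherwise $N^*$ is the first block, and its members like only the goods in $M^*$, whose number is the number of its rich members. Each rich member likes some good, and so does at least one poor member, because the rich members are reachable from the poor ones. One of these agents would have utility zero in $A^*$ and would be envious.

\begin{remark}\label{rem:local}
We succeed if we partially reallocate $M^*$ within $N^*$ so that every member has utility at least $q$, every member shows at most $q+1$ goods, no member envies what another shows, and at least $q|N^*|+d$ goods are shown. Indeed, at most $|N^*|-d$ goods of $M^*$ are then hidden. The other agents keep their bundles and hide at most one good each, as above. Early agents like nothing in $M^*$, and late agents have utility at least $q+1$, so there is no envy between $N^*$ and the other blocks.
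\end{remark}

\subsection{Goods Disliked by Many Agents}

Call a member of $N^*$ \emph{heavy} if it likes at least $d^4(q+1)$ goods of $M^*$, and \emph{light} otherwise. Let $R$ be the set of heavy agents, and let $K$ be the set of goods that they hold in $A$.

\begin{lemma}\label{lem:common}
Suppose we are given $Z\subseteq N^*$ with $|Z|=3d$ and $Y\subseteq M^*$ with $|Y|=d$, such that no agent in $Z$ likes any good in $Y$. If $Y\subseteq K$, or if the goods of $Y$ belong to distinct rich agents, then we succeed.
\end{lemma}
\begin{proof}
We first free the goods of $Y$, keeping the allocation non-wasteful and all bundle sizes in $N^*$ equal to $q$ or $q+1$. Each freed good creates one more poor agent, so there are always fewer than $2d$ poor agents. If the goods belong to distinct rich agents, simply remove them. If $Y\subseteq K$, remove them one at a time, and each time let the owner take a liked good outside $Y$ from another rich member of $N^*$. Such a good exists because the owner is heavy, whereas at most $3d(q+1)$ goods lie in $Y$, in its own bundle, or in poor bundles.

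Next, while some poor agent in $N^*\setminus Z$ likes a good held by a rich agent in $Z$, transfer that good. Each transfer preserves the number of poor agents and lowers the number of them outside $Z$. At the end, at least $d$ agents in $Z$ are rich. Let every member of $N^*$ show $q$ of its goods, and let $d$ rich agents in $Z$ each also receive and show one good of $Y$.

Only these $d$ bundles could be envied, and only by poor agents. A poor agent in $Z$ dislikes the added good. A poor agent outside $Z$ dislikes all the other goods in the bundle, and so values it at no more than $1\le q$. Remark~\ref{rem:local} applies.
\end{proof}

Any $3d$ light agents together like at most $3d^5(q+1)$ goods of $M^*$. At most $3d^5$ rich bundles consist entirely of such goods, so we can find $d$ other rich bundles in $N^*$ and apply Lemma~\ref{lem:common}. We may therefore assume that there are fewer than $3d$ light agents. It follows that
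\begin{equation}\label{eq:sizes}
|R|\ge n-3d^2,\qquad (q+1)|R|-d<|K|\le(q+1)|R|,
\end{equation}
and that each heavy agent likes at least $(d^4-3d)(q+1)$ goods of $K$. We may also proceed as if the following were true:
\begin{equation}\label{eq:star}
\text{for any $3d$ agents in $R$, fewer than $d$ goods of $K$ are disliked by all of them.}
\end{equation}
The algorithm does not test \eqref{eq:star} in advance. Each use below concerns explicit sets of agents and goods, and if \eqref{eq:star} fails for those sets, then we succeed by Lemma~\ref{lem:common}.

\subsection{Large Bundles}

Call an agent \emph{minor} if it is light or early. Early agents hold at most $2d^2q$ goods in total, so each minor agent likes at most $2d^4(q+1)$ goods.

\begin{lemma}\label{lem:large}
If $q\ge\sqrt n$ and $R\ne[n]$, then we succeed.
\end{lemma}
\begin{proof}
Start from $A$. While some heavy agent with $q$ goods has a path to a minor agent, shift along such a path, stopping at its first minor agent. There are fewer than $d$ shifts, and none involves a late agent. Afterwards, let $R'$ be the possibly empty set of agents reachable from heavy agents with $q$ goods. Then $R'\subseteq R$, the members of $R'$ like no good held outside $R'$, and each agent in $R\setminus R'$ has $q+1$ goods. Free one good from each member of $R'$ that has $q+1$ goods. Between $|R'|-d$ and $|R'|$ goods are now free.

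No heavy agent is envious. The envy of the late agents is removed by hiding at most $2d^2$ goods. A minor agent envies each bundle by at most $2d$, since its envy in $A$ was at most one. A light agent has utility at least $q-d\ge(q+1)/2$, so it envies at most $4d^4$ bundles. The goods liked by an early agent lie in at most $2d^2+d$ bundles. There are $O(d^2)$ minor agents, and each unit of envy can be removed by hiding one good. Hence we can compute a set $S_0$ of $O(d^7)$ goods whose concealment removes all envy. If $|R'|\le n/2$, we succeed.

Otherwise, distribute $t=\lfloor\sqrt n\rfloor$ free goods within the nonempty set $O=[n]\setminus R'$ by the envy-graph procedure of \citet{LMMS04}. That is, starting from the current bundles, repeatedly rotate bundles along envy cycles in $O$ until some bundle in $O$ is envied by no member of $O$, and then add a good to that bundle. No utility decreases. Hide $S_0$ and the last good added to each bundle that received one. Then no member of $O$ is envious. A member of $R'$ likes at most $t\le q$ goods held in $O$, so it is not envious either. The number of hidden and free goods is at most
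\[
|S_0|+|O|+(|R'|-t)=n-t+O(d^7)\le n-d.\qedhere
\]
\end{proof}

From now on, either $R=[n]$ or $q<\sqrt n$. Let $K_0$ be the set of goods liked by some minor agent. In both cases,
\begin{equation}\label{eq:negligible}
|K_0|=O(d^5\sqrt n)\qquad\text{and}\qquad |K|\ge(q+1)n-O(d^2\sqrt n).
\end{equation}
Every good not held by a late agent in $A$ lies in $K\cup K_0$. In particular, this set contains all goods liked by heavy agents.

\subsection{Many Picky Agents}

The next lemma lets us fill up bundles with little disturbance.

\begin{lemma}\label{lem:step}
Consider a non-wasteful partial allocation of $K$ to $R$ in which every bundle has at most $q+1$ goods and at least $d$ goods of $K$ are free. Let $a\in R$ have at most $q$ goods, and let at most $d$ other agents be \emph{protected}. Then we can increase the size of $a$'s bundle by one, keeping the allocation non-wasteful and all other sizes unchanged. At most one good changes owner, and no protected bundle changes.
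\end{lemma}
\begin{proof}
If $a$ likes a free good of $K$, it takes that good. Otherwise, at least $d^4-3d$ agents hold goods that $a$ likes. Choose $3d$ of them that are unprotected and different from $a$. By \eqref{eq:star}, one of these agents likes a free good of $K$. It takes that good, and passes to $a$ a good that $a$ likes.
\end{proof}

Call a heavy agent \emph{picky} if it dislikes at least $n/4$ goods of $K$.

\begin{lemma}\label{lem:picky}
If there are at least $26d$ picky agents, then we succeed.
\end{lemma}
\begin{proof}
Fix a set $\Pi$ of $26d$ picky agents. For $i\in\Pi$, let $D_i$ be the set of goods in $K\setminus K_0$ that $i$ dislikes. By \eqref{eq:negligible}, $|D_i|\ge n/5$.

A counting argument in the style of \citet{KST54} shows that fewer than $12d$ heavy agents dislike at least half of $D_i$. Indeed, given $12d$ such agents, at least a third of the goods in $D_i$ are each disliked by at least $3d$ of them. Among these goods, at least $(n/15)2^{-12d}\ge d$ are disliked by the same subset of the $12d$ agents, contrary to \eqref{eq:star}. Since $d\,2^{26d}=o(n)$, we can choose a set $J\subseteq R\setminus\Pi$ of $d\,2^{26d}$ agents, each of whom likes more than half of every $D_i$.

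Say that a set of goods \emph{hits} an agent if it contains a good that the agent dislikes. For each $j\in J$ in turn, we construct a set $W_j\subseteq K\setminus K_0$ of at most $\min\{q+1,2d\}$ goods that $j$ likes, disjoint from the earlier sets and hitting at least $2d$ members of $\Pi$. The earlier sets contain $o(n)$ goods in total. So each $D_i$ contains at least $n/12$ goods that are \emph{available}, meaning liked by $j$ and not in an earlier set. While fewer than $2d$ members of $\Pi$ are hit, at least $24d$ are not. As $|K|\le(q+1)n$, some available good is disliked by at least
\[
\frac{24d\cdot n/12}{(q+1)n}=\frac{2d}{q+1}
\]
of the members not yet hit, and hence by at least one. Adding such goods greedily yields $W_j$.

By the pigeonhole principle, there are a set $H\subseteq\Pi$ of $2d$ agents and a set $J'\subseteq J$ of $d$ agents such that $W_j$ hits every member of $H$ for each $j\in J'$. Extend these $W_j$ to disjoint bundles of $q+1$ goods of $K$, each liked by the corresponding agent $j$. This is possible because these agents are heavy. Give them these bundles and protect them.

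Start the other heavy agents with empty bundles. Use Lemma~\ref{lem:step} to bring each member of $H$ up to $q$ goods and each remaining heavy agent up to $q+1$ goods. The total required is $(q+1)|R|-2d<|K|-d$, so enough goods are always free. The light agents keep their bundles from $A$.

Let the members of $J'$ show all their goods, and let every other member of $N^*$ show $q$ goods. An agent in $N^*$ with utility $q$ is either in $H$ or light. In both cases it dislikes a good of $W_j$ for every $j\in J'$, since $W_j$ hits $H$ and is a nonempty set disjoint from $K_0$. Remark~\ref{rem:local} applies.
\end{proof}

\subsection{Few Picky Agents}

We may now assume that there are fewer than $26d$ picky agents. Let $C$ be the set of the other heavy agents. By \eqref{eq:negligible}, each member of $C$ likes more than $|K|-n/4>qn$ goods. By \eqref{eq:prop} with $S=\emptyset$, its utility in $A^*$ is at least $q+1$.

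A \emph{deficit vector} is a vector $\delta\in\mathbb{Z}_{\ge0}^R$ that vanishes on $C$ and satisfies $\sum_i\delta_i<d$. It is \emph{feasible} if some non-wasteful partial allocation gives each $i\in R$ exactly $q+1-\delta_i$ goods, not necessarily from $K$. A \emph{witness} for $\delta$ is a set of at most $\min\{q+1,d\}$ goods of $K$ that contains, for each $i\in R$, at least $\delta_i$ goods disliked by $i$.

\begin{lemma}\label{lem:witness}
In polynomial time, we can find a feasible deficit vector and $n-O(d^5\sqrt n)$ pairwise disjoint witnesses for it.
\end{lemma}
\begin{proof}
We first prove existence. Let each $i\in R$ keep $\min\{v_i(A^*_i),q+1\}$ liked goods from $A^*_i$. Use augmenting paths to enlarge this to a non-wasteful partial allocation to $R$ with as many goods as possible, subject to all bundles having at most $q+1$ goods. No bundle size decreases. The result has at least $|K|$ goods, because $A$ restricted to $R$ meets the same constraints. Write its bundle sizes as $q+1-\delta_i$. By \eqref{eq:sizes}, $\delta$ is a feasible deficit vector. Moreover, $v_i(A_i^*)\le q+1-\delta_i$ whenever $\delta_i>0$.

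For $j\in C$, choose $q+1$ goods in $A^*_j$ that $j$ likes. As $A^*$ is envy-free, each $i\in R$ dislikes at least $\delta_i$ of them. Select $\delta_i$ such goods for each $i$ and take the union. This set lies in $K\cup K_0$, and it is a witness if it lies in $K$. The sets for different $j$ are disjoint, so at least $|C|-|K_0|=n-O(d^5\sqrt n)$ of them are witnesses.

The algorithm tries all of the at most $2^{27d}\le n$ deficit vectors, and tests feasibility by a maximum flow computation. If $\delta=0$ is feasible, we use empty witnesses. For any other feasible $\delta$, we pack witnesses using an arc-flow linear program, as in bin packing \citep{V99}.

The \emph{type} of a good is the set of agents in the support of $\delta$ who dislike it, so there are at most $2^d$ types. Form an acyclic network whose nodes are the pairs $(\rho,\ell)$, where $0\le\rho\le\delta$ is an integer vector and $0\le\ell\le\min\{q+1,d\}$. For each type $\tau$, include an arc of type $\tau$ from $(\rho,\ell)$ to $(\max\{\rho-\one_\tau,0\},\ell+1)$ whenever the latter is a node. There are at most $\prod_i(\delta_i+1)\le2^d$ vectors $\rho$, and hence at most $d\,4^d$ arcs. The paths from $(\delta,0)$ to the nodes $(0,\ell)$ are exactly the sequences of types that make up a witness.

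Maximize the flow from $(\delta,0)$ to these nodes, subject to the total flow on arcs of each type being at most the number of goods of that type in $K$. The optimum is at least the maximum number of disjoint witnesses. Decompose an optimal flow into at most $d\,4^d$ paths, and round down the flow on each path. This gives disjoint witnesses and loses at most $d\,4^d=O(\sqrt n)$. Return the best result over all feasible $\delta$.
\end{proof}

Fix $\delta$ and the witnesses from Lemma~\ref{lem:witness}, keeping at most $|C|$ of them. We construct a non-wasteful partial allocation in which each $i\in R$ reaches its \emph{target} of $q+1-\delta_i$ goods, while most witnesses stay together. The \emph{shortfall} is the total number of goods still needed to reach the targets.

\paragraph{Step 1: The picky agents.}
Give each picky agent its target number of liked goods from $K$, avoiding goods in witnesses whenever possible. This takes only $o(n)$ goods from witnesses. Indeed, if $q+1\le n/d^2$, then the picky agents take at most $26n/d$ goods in total. Otherwise, each of them likes at least $(d^4-3d)(q+1)\ge dn+26d(q+1)$ goods of $K$. The witnesses contain at most $dn$ goods, so in this case they are avoided altogether.

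\paragraph{Step 2: The agents in $C$.}
Form $|C|$ bundles, and place what remains of each witness in a different one, which we call its \emph{home}. Fill the bundles up to size $q+1$ from the rest of $K$ for as long as goods last. By \eqref{eq:sizes}, fewer than $d$ places stay empty. Consider the $|C|$ cyclic assignments of these bundles to $C$. Each member of $C$ dislikes fewer than $n/4$ goods of $K$, so on average fewer than $n/4$ goods in total go to an agent who dislikes them. Use the best assignment, and free those goods. The shortfall is now at most $n/4+d$.

\paragraph{Step 3: Short repairs.}
While the shortfall is at least $2d$, more than $d$ goods of $K$ are free, by \eqref{eq:sizes}. Apply Lemma~\ref{lem:step} to an agent below its target. In total, at most $n/4+d$ goods are removed from bundles in this step.

\paragraph{Step 4: The last repairs.}
The shortfall is now less than $2d$. Since $\delta$ is feasible, any agent $a$ below its target has an augmenting path: $a$ takes a liked good $g_1$ from an agent $a_1$, who takes a liked good $g_2$ from an agent $a_2$, and so on, until some agent takes a free good $g_\ell$. Goods outside $K$ are allowed here. Repeatedly use a shortest such path until all targets are met.

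Each of these paths has $\ell=O(d)$. If $\ell>1$, then $a$ likes no free good, so we can choose a set $Z$ of $3d$ other agents who hold goods that $a$ likes. As the path is shortest, no member of $Z$ likes any of $g_3,\dots,g_\ell$. By \eqref{eq:star}, fewer than $d$ of these goods lie in $K$. At most $2d$ of them lie outside $K$, since each repair brings in only one new good. So $O(d^2)$ goods are removed from bundles in this step.

\paragraph{The hidden set.}
Minor agents receive nothing. Late agents keep their bundles from $A$, and the rich ones hide one good each. We hide all of $K_0$ and the $O(d)$ goods of $K$ that remain free. The following goods are hidden as well.
\begin{itemize}
\item Suppose a bundle $B$ is the home of a witness $W$, and $t$ goods of $W$ are missing from it. Since $|B|=q+1\ge|W|$, we can hide $t$ goods of $B\setminus W$. Then at most $q+1-|W|$ goods outside $W$ are shown. Each $i\in R$ values the shown goods at no more than
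\[
(|W|-\delta_i)+(q+1-|W|)=q+1-\delta_i.
\]
\item In each of the other $O(d^5\sqrt n)$ bundles of heavy agents, hide $d$ goods, or all of them if there are fewer. Again each $i\in R$ values the shown goods at no more than $q+1-\delta_i$.
\end{itemize}
Heavy agents like no good held by a late agent, so they are not envious. Minor agents like no shown good. Late agents have utility at least $q+1$, so they envy no heavy agent, and they do not envy what other late agents show.

By Steps 1--4, the number of goods missing from the homes of their witnesses is at most
\[
o(n)+\frac n4+\Big(\frac n4+d\Big)+O(d^2)=\frac n2+o(n).
\]
The remaining hidden goods number $O(d^6\sqrt n)$. Altogether, at most $n/2+o(n)\le n-d$ goods are hidden, so we succeed. This completes the proof of Theorem~\ref{thm:alg}.\qed

\end{document}
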